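\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\sq}{\sigma^{(q)}}
\newcommand{\tq}{\theta^{(q)}}

\begin{document}

\title[A cobordism inequality for $\theta^{(q)}$]{A cobordism inequality for the Seiberg--Witten concordance invariants $\theta^{(q)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baraglia's theorems on the knot concordance invariants $\theta^{(q)}$, for all primes $q$ at once. Concordance invariance, subadditivity, the crossing change inequalities and the genus bound in definite $4$-manifolds are all cases of a single cobordism inequality. To prove it we write the branched cover as a hypersurface $z^q=f(x)$ and compare leading monomials under the monopole map.
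\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a simpler proof of the main results of \cite{bar}. There Baraglia associates to each prime $q$ a knot invariant $\tq(K)$, built from the equivariant Seiberg--Witten--Floer cohomology \cite{bh} of the $q$-fold cyclic branched cover of $K$. We state the results here for $\theta=\theta^{(2)}$. The versions for general $q$ are in Sections \ref{sec:conc} and \ref{sec:definite}.

\begin{theorem}[\cite{bar}]\label{thm:main}
The non-negative integer $\theta(K)$ depends only on the concordance class of $K$, and the following hold.
\begin{itemize}
\item[(1)] $-\sigma(K)/2\le\theta(K)\le g_4(K)$.
\item[(2)] $\theta(K_1\#K_2)\le\theta(K_1)+\theta(K_2)$.
\item[(3)] If changing one positive crossing of $K_+$ produces $K_-$, then $0\le\theta(K_+)-\theta(K_-)\le1$.
\item[(4)] $\theta(K)=\max\{0,-\sigma(K)/2\}$ for quasi-alternating $K$.
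\item[(5)] If the Manolescu--Owens invariant \cite{mo} satisfies $\delta(K)<-\sigma(K)/2$, then $\theta(K)\ge1-\sigma(K)/2$.
\item[(6)] $\theta(K)\ge\ell(-K)-3\sigma(K)/4$, where $\ell(K)$ is the bottom degree of the group $HF^+(\Sigma_2(K);\Z_2)$ in the spin structure.
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{bar}]\label{thm:hslice}
Let $X$ be a negative definite $4$-manifold with $\partial X=S^3$ and $H_1(X;\Z)=0$. Every null-homologous, properly embedded surface in $X$ with boundary $K$ has genus at least $\theta(K)$.
\end{theorem}

These are Theorems 1.1, 1.3 and 1.4 of \cite{bar}. Part (5) is given in the stronger form of \cite[Theorem 4.2]{bar}, and without its hypothesis $\sigma(K)\le0$. Throughout, manifolds are smooth, compact and oriented, $-K$ is the reversed mirror of $K$, and the right-handed trefoil has signature $-2$. Surfaces are taken to be connected, which can always be arranged by tubing.

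The proof is organised around the following notion.

\begin{definition}
A \emph{definite cobordism} from knots $K_1,\dots,K_r$ $(r\ge0)$ to a knot $K$ consists of a connected $4$-manifold $X$ with $H_1(X;\Z)=0$ and $b_+(X)=0$, and a properly embedded surface $\Sigma\subset X$ with $[\Sigma]=0$ in $H_2(X,\partial X;\Z)$, such that
\[
\partial(X,\Sigma)=(S^3,K)\sqcup-(S^3,K_1)\sqcup\dots\sqcup-(S^3,K_r).
\]
Its \emph{genus} is the genus of $\Sigma$.
\end{definition}

\begin{theorem}\label{thm:cob}
If there is a definite cobordism of genus $g$ from $K_1,\dots,K_r$ to $K$, then
\[
\theta(K)\le g+\theta(K_1)+\dots+\theta(K_r).
\]
\end{theorem}

The case $r=0$ is Theorem \ref{thm:hslice}, the case $r=1$ gives concordance invariance and (3), and the case $r=2$ gives (2). The remaining properties are read off from the spectral sequence of the Borel construction.

Two observations make the argument short. First, the branched cover of a definite cobordism is a hypersurface in $X\times\C$, so its stable tangent bundle is pulled back from $X$. This yields the signature and the required spin$^c$-structure at once. It replaces the gluing of spinor bundles, the equivariant Mayer--Vietoris calculation and the $G$-signature theorem in \cite[\S2]{bar}. Second, the Floer-theoretic data of a knot form a set $P(K)$ in the plane, and these sets add under definite cobordisms. This replaces the connected sum formula for Conley indices in \cite[\S3]{bar}, the case analysis of crossing changes in \cite[\S4]{bar}, and the separate treatment of odd primes.

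As in \cite{bar}, we take as given the equivariant Floer theory with its monopole map (Theorem \ref{thm:map}), the comparison with Heegaard Floer homology, and Donaldson's theorem. From \cite{bar} we use only definitions, and we assume neither the Fr{\o}yshov inequality nor the results on knots in \cite{bh}.

The ingredients have precedents. The hypersurface model is classical \cite[\S I.17]{bhpv}, as is its use for signatures \cite{hir}. Other constructions of invariant spin$^c$-structures on branched covers appear in \cite{it} and \cite[Theorem 2.1]{bar2}. Lemma \ref{lem:add} follows the usual proof of Fr{\o}yshov-type inequalities \cite{man2,bh}. The closest earlier result is \cite[Theorem 3.17]{bh3}, where Baraglia and Hekmati prove such an inequality for involutions with disconnected ends allowed; that paper also proves subadditivity of the equivariant $\delta$-invariants of involutions. Jo \cite[\S2.3]{jo} describes the $O(2)$ analogues of these invariants by leading terms in an ideal. Definite cobordisms between knots and their relation to crossing changes come from \cite{cg,chh}.

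\subsection{Structure of the paper}
Section \ref{sec:branch} treats the topology of the branched cover and Section \ref{sec:esw} the Floer theory. In Section \ref{sec:conc} we combine them to prove Theorems \ref{thm:cob} and \ref{thm:main}. Section \ref{sec:definite} contains the genus bounds, including those of \cite{bar} for non-zero homology classes.

\section{Branched covers as hypersurfaces}\label{sec:branch}

Fix a prime $q$. Let $G\cong\Z_q$ be the group of $q$-th roots of unity and let $\F$ be the field with $q$ elements. The $q$-fold cyclic branched cover $\Sigma_q(K)$ of a knot is a rational homology sphere. It has exactly one spin$^c$-structure $\s_0$ which, away from the branch set, is pulled back from the unique spin$^c$-structure on $S^3\setminus K$; for $q=2$ this is the spin structure \cite[\S2]{jab}. The sum of Levine--Tristram signatures
\[
\sq(K)=\sum_{\omega\in G\setminus\{1\}}\sigma_K(\omega)
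\]
is the signature of the $q$-fold cover of $D^4$ branched over a pushed-in Seifert surface \cite{vi}.

Let $(X,\Sigma)$ be a definite cobordism of genus $g$ from $K_1,\dots,K_r$ to $K$. Since $\Sigma$ is connected and $H_1(X;\Z)=0$, the exact sequence of $(X,X\setminus\Sigma)$ shows that $H_1(X\setminus\Sigma;\Z)$ is generated by a meridian $\mu$. So there is at most one $q$-fold cyclic cover $\pi:W\to X$ branched over $\Sigma$. Put $\Delta=\sq(K)-\sum_i\sq(K_i)$.

\begin{proposition}\label{prop:cover}
The cover $W$ exists and has the following properties.
\begin{itemize}
\item[(1)] $b_1(W)=0$, and $H^2(W;\R)^G$ is negative definite.
\item[(2)] $\sigma(W)=\Delta-qb_2(X)$ and $b_+(W)=(q-1)g+\Delta/2$.
\item[(3)] There is a $G$-invariant spin$^c$-structure $\s$ on $W$ with $c_1(\s)^2=-qb_2(X)$ which restricts to $\s_0$ on each boundary component.
\end{itemize}
\end{proposition}

\begin{proof}
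Cap off each boundary component of $(X,\Sigma)$ by a ball containing a pushed-in Seifert surface, and call the resulting closed pair $(\hat X,\hat\Sigma)$. The surface $\hat\Sigma$ is the zero set of a transverse section of its Poincar\'e dual line bundle. As $\hat\Sigma$ is null-homologous, this section is a function $f:\hat X\to\C$. Define
\[
\hat W=\{(x,z)\in\hat X\times\C : z^q=f(x)\}.
\]
Zero is a regular value of $z^q-f(x)$: use the $z$-derivative if $z\ne0$ and $df$ if $z=0$. The group $G$ acts by multiplication on $z$, the projection $\pi:\hat W\to\hat X$ is the cyclic cover branched over $\hat\Sigma$, and $W=\pi^{-1}(X)$. Differentiating the equation gives an exact sequence
\begin{equation}\label{equ:tangent}
0\to T\hat W\to\pi^*T\hat X\oplus\C\to\C\to0 .
\end{equation}

(1) Let $\Gamma$ be the quotient of $\pi_1(X\setminus\Sigma)$ by the normal closure of $\mu^q$. By van Kampen's theorem the kernel of $\Gamma\to G$ is $\pi_1(W)$, and $\mu$ splits this surjection. Hence $H_1(\Gamma)\cong H_1(W;\Z)_G\oplus G$. But $H_1(\Gamma)$ is generated by $\mu$, so it has order at most $q$ and the coinvariants $H_1(W;\Z)_G$ vanish. Thus, for a generator $\gamma$ of $G$, the endomorphism $\gamma-1$ of $H_1(W;\F)$ is onto. Its $q$-th power is zero, so $H_1(W;\F)=0$ and $b_1(W)=0$. The second claim holds because $H^2(W;\R)^G=\pi^*H^2(X;\R)$ by transfer.

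(2) By \eqref{equ:tangent} we have $p_1(\hat W)=\pi^*p_1(\hat X)$, so $\sigma(\hat W)=q\sigma(\hat X)=-qb_2(X)$ by Hirzebruch's signature theorem. Novikov additivity gives $\sigma(W)=\sigma(\hat W)+\Delta$. Both $X$ and $W$ have $b_1=0$ and $b_3=r$, and $\chi(\Sigma)=1-2g-r$. So $\chi(W)=q\chi(X)-(q-1)\chi(\Sigma)$ becomes $b_2(W)=qb_2(X)+2(q-1)g$. Now use $2b_+=b_2+\sigma$.

(3) The intersection form of $\hat X$ is diagonal \cite{don}, so $\hat X$ has a spin$^c$-structure $\s_X$ with $c_1(\s_X)^2=-b_2(X)$. Spin$^c$-structures on two terms of a short exact sequence determine one on the third. Thus $\pi^*\s_X$ and the complex structures on the two copies of $\C$ in \eqref{equ:tangent} determine a spin$^c$-structure $\s$ on $\hat W$, with $c_1(\s)=\pi^*c_1(\s_X)$. It is $G$-invariant, because \eqref{equ:tangent} is equivariant and $G$ acts complex linearly on both copies of $\C$. Where $z\ne0$, the first copy maps to the second by the complex linear isomorphism $qz^{q-1}$. Cancelling the two copies shows that $\s$ is the pullback of $\s_X$ there. On the boundary of $W$, this is the property that defines $\s_0$.
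\end{proof}

\section{Equivariant Seiberg--Witten--Floer cohomology and leading monomials}\label{sec:esw}

All Floer groups and correction terms have coefficients in $\F$, as in \cite{bh}. The ring $R=H^*_{S^1\times G}(pt;\F)$ contains a polynomial ring $\F[U,T]$, where $U$ has degree $2$ and $T\in H^t(BG;\F)$, with $t=1$ for $q=2$ and $t=2$ for odd $q$. This subring is all of $R$ for $q=2$, and is the even part of $R$ for odd $q$. (The class $T$ is called $Q$ or $S$ in \cite{bar}.) For non-zero homogeneous $p\in\F[U,T]$, let $T^jU^k$ be its \emph{leading monomial}, the one with the fewest factors of $T$, and set
\[
v(p)=(tj,k).
\]
Clearly $v(pp')=v(p)+v(p')$.

We recall the construction of \cite[\S3]{bh}. Let $G$ act on a rational homology sphere $Y$, preserving the orientation and a spin$^c$-structure, which we suppress from the notation. The lifts of $G$ to the spinor bundle form an extension of $G$ by $S^1$, and this splits since $G$ is cyclic. Finite dimensional approximation produces a based $S^1\times G$-space $I(Y)$, the Conley index, and a rational number $\nu(Y)$. The $S^1$-fixed set of $I(Y)$ is $G$-homotopy equivalent to a representation sphere $S^V$, and
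\[
HSW^i_G(Y)=\widetilde H^{\,i+\dim V+2\nu(Y)}_{S^1\times G}(I(Y)).
\]
The group $HSW^i(Y)$ is defined in the same way using $S^1$ alone. Restriction to the fixed set is a map
\[
\iota:HSW^*_G(Y)\to\widetilde H^*_{S^1\times G}(S^V)=R\,\tau,
\]
where $\tau$ is the Thom class. Define
\[
M(Y)=\{\,v(p)-(0,\nu(Y)) : p\in\F[U,T]\text{ non-zero and homogeneous},\ p\tau\in\operatorname{im}\iota\,\}.
\]
A point $(a,k)\in M(Y)$ thus comes from a class of degree $a+2k$. In this notation the definition of the equivariant $\delta$-invariants of \cite{bh} reads
\begin{equation}\label{equ:delta}
\delta_{G,T^j}(Y)=\min\{k:(tj,k)\in M(Y)\}.
\end{equation}
Since $M(Y)$ is closed under adding $(0,1)$, it is determined by these invariants. In particular it does not depend on the choices made.

The next theorem is the existence of the equivariant relative Bauer--Furuta map \cite[\S4]{bh}, with the boundary component $-Y$ moved to the domain by duality. The underlying analysis is due to Manolescu \cite{man} and Khandhawit \cite{kh}, and allows any number of boundary components.

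\begin{theorem}[\cite{bh}]\label{thm:map}
Let $G$ act on a connected $4$-manifold $W$ with $b_1(W)=0$, preserving the orientation and a spin$^c$-structure $\s$. Suppose that $\partial W=-Y\sqcup Y_1\sqcup\dots\sqcup Y_r$, where each component is a $G$-invariant rational homology sphere. For suitable finite dimensional approximations there is a based $S^1\times G$-map
\[
\Phi:S^E\wedge I(Y)\to S^{E'}\wedge I(Y_1)\wedge\dots\wedge I(Y_r).
\]
Here $E=E_\R\oplus E_\C$ and $E'=E'_\R\oplus E'_\C$ are representations, with $S^1$ acting trivially on the real summands and by scalars on the complex ones. Moreover:
\begin{itemize}
\item[(1)] On the $S^1$-fixed spheres, $\Phi$ pulls the Thom class back to $\pm e(H^+)$ times the Thom class. Here $e$ is the Euler class and $H^+$ is a $G$-invariant maximal positive definite subspace of $H^2(W;\R)$.
\item[(2)] $\dim_\C E_\C+\nu(Y)-\dim_\C E'_\C-\sum_i\nu(Y_i)=\delta(W,\s)$, where $\delta(W,\s)=(c_1(\s)^2-\sigma(W))/8$.
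\end{itemize}
\end{theorem}

Sums of subsets of the plane are taken elementwise, and the empty sum is $\{(0,0)\}$.

\begin{lemma}\label{lem:add}
In Theorem \ref{thm:map}, suppose that $H^2(W;\R)^G$ is negative definite. Then
\[
M(Y_1)+\dots+M(Y_r)+\big(b_+(W),-\delta(W,\s)\big)\subseteq M(Y).
\]
\end{lemma}

\begin{proof}
Take classes $x_i$ on $I(Y_i)$ with $\iota x_i=p_i\tau_i$, where $p_i\in\F[U,T]$ is non-zero and homogeneous. Pull back by $\Phi$ the product of the $x_i$ and the Thom class of $E'$. By the Thom isomorphism, the result is the product of the Thom class of $E$ and a class $x$ on $I(Y)$. Write $\iota x=p\tau$. Restricting to the fixed sets gives
\[
e(E_\C)\,p=\pm\, e(H^+)\,e(E'_\C)\,p_1\cdots p_r .
\]
The representation $H^+$ has no trivial summand, so $e(H^+)$ is a non-zero multiple of $T^{b_+(W)/t}$. The class $e(E_\C)$ is a product of factors $U+cT^{2/t}$ with $c\in\F$, so $v(e(E_\C))=(0,\dim_\C E_\C)$, and likewise for $E'_\C$. Hence $p$ is non-zero and homogeneous. It has even degree if $q$ is odd, so it lies in $\F[U,T]$. Apply $v$ to both sides and use Theorem \ref{thm:map} (2).
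\end{proof}

We also need to compare $M(Y)$ with the ordinary Floer groups. Recall that $HSW^*(Y)$ is the graded dual of $HF^+_*(Y)$; see \cite{lima} and \cite[\S2.1]{bh2}. Let $\ell(Y)$ be its bottom degree. The correction term $d(Y)=2\delta(Y)$ is the least degree of a class in $HSW^*(Y)$ with non-zero restriction to the fixed set, and $\delta(-Y)=-\delta(Y)$. We write $\N=\{0,1,2,\dots\}$.

\begin{lemma}\label{lem:ordinary}
\leavevmode
\begin{itemize}
\item[(1)] If $(a,k)\in M(Y)$, then $a+2k\ge\ell(Y)$.
\item[(2)] If $(0,k)\in M(Y)$, then $k\ge\delta(Y)$.
\item[(3)] If $Y$ is an $L$-space, then $M(Y)=(0,\delta(Y))+t\N\times\N$.
\end{itemize}
\end{lemma}

\begin{proof}
The Serre spectral sequence $H^*(BG;HSW^*(Y))\Rightarrow HSW^*_G(Y)$ shows that $HSW^*_G(Y)$ vanishes below degree $\ell(Y)$, which gives (1). Forgetting the $G$-action sets $T=0$. So a point $(0,k)$ yields a class in $HSW^{2k}(Y)$ with non-zero restriction, which gives (2).

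For (3), $HSW^*(Y)$ is free over $\F[U]$ on a class of degree $2\delta(Y)$. This class is $G$-invariant, since $\F^\times$ has no element of order $q$. It lies in the bottom row of the spectral sequence, so it lifts to some $x\in HSW^*_G(Y)$. By the Leray--Hirsch theorem $x$ generates $HSW^*_G(Y)$ over $R$. Thus $\operatorname{im}\iota=Rp\tau$, where $\iota x=p\tau$. Forgetting $G$ shows that $v(p)=(0,\delta(Y)+\nu(Y))$, and (3) follows.
\end{proof}

\section{The concordance invariants}\label{sec:conc}

Let $Y_K=\Sigma_q(-K)=-\Sigma_q(K)$, with the covering action and the spin$^c$-structure $\s_0$. Define
\[
P(K)=M(Y_K)-\big(\sq(K)/2,\ \sq(K)/8\big).
\]

\begin{proposition}\label{prop:P}
If there is a definite cobordism of genus $g$ from $K_1,\dots,K_r$ to $K$, then
\[
P(K_1)+\dots+P(K_r)+\big((q-1)g,0\big)\subseteq P(K).
\]
\end{proposition}

\begin{proof}
The cover $W$ has boundary $-Y_K\sqcup Y_{K_1}\sqcup\dots\sqcup Y_{K_r}$. By Proposition \ref{prop:cover} it satisfies the hypotheses of Lemma \ref{lem:add}, with
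\[
\big(b_+(W),-\delta(W,\s)\big)=\big((q-1)g,0\big)+(\Delta/2,\Delta/8).
\]
The last term is absorbed by the shifts in the definition of $P$.
\end{proof}

Three cases are immediate. A concordance can be run in either direction, so $P(K)$ is a concordance invariant. A surface in $D^4$ shows that $((q-1)g_4(K),0)\in P(K)$. Finally, joining the outgoing ends of the products $[0,1]\times(S^3,K_i)$, $i=1,2$, by a $1$-handle $(D^1\times D^3,D^1\times D^1)$ gives a definite cobordism of genus zero from $K_1,K_2$ to $K_1\#K_2$. So $P(K_1)+P(K_2)\subseteq P(K_1\#K_2)$.

\begin{lemma}\label{lem:half}
The set $P(K)$ meets the horizontal axis and has no point below it.
\end{lemma}

\begin{proof}
We have just seen the first claim. Since $K\#-K$ is slice, Lemma \ref{lem:ordinary} (3) for $S^3$ gives
\[
P(K)+P(-K)\subseteq P(\text{unknot})=t\N\times\N.
\]
As $P(-K)$ meets the horizontal axis, the second claim follows.
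\end{proof}

We now recall the definition of $\tq$ from \cite[\S4]{bar}. One sets $\delta^{(q)}_j(K)=4\delta_{G,T^j}(\Sigma_q(K))$, lets $j^{(q)}(K)$ be the least $j\ge0$ with $\delta_j^{(q)}(K)=-\sq(K)/2$, and defines
\begin{equation}\label{equ:def}
(q-1)\,\tq(K)=\max\{0,\ t\,j^{(q)}(-K)-\sq(K)/2\}.
\end{equation}
By \eqref{equ:delta}, the lowest point of $P(K)$ with first coordinate $tj-\sq(K)/2$ has height $\delta^{(q)}_j(-K)/4-\sq(K)/8$. So Lemma \ref{lem:half} shows that $j^{(q)}(-K)$ exists and that
\begin{equation}\label{equ:n}
(q-1)\,\tq(K)=\max\{0,n(K)\},\qquad n(K)=\min\{n:(n,0)\in P(K)\}.
\end{equation}
The first coordinates of $P(K)$ lie in $-\sq(K)/2+t\N$ and include the integer $(q-1)g_4(K)$, so $n(K)$ is an integer.

\begin{corollary}\label{cor:cob}
If there is a definite cobordism of genus $g$ from $K_1,\dots,K_r$ to $K$, then $\tq(K)\le g+\sum_i\tq(K_i)$.
\end{corollary}

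\begin{proof}
Proposition \ref{prop:P} gives $n(K)\le(q-1)g+\sum_in(K_i)$. Now use \eqref{equ:n}.
\end{proof}

This proves Theorem \ref{thm:cob}. In the next theorem, $\delta^{(q)}(K)=4\delta(\Sigma_q(K))$ is the invariant of \cite{mo,jab}, and $\ell^{(q)}(K)=\ell(\Sigma_q(K))$.

\begin{theorem}\label{thm:thetaq}
For every prime $q$, $\tq$ is a concordance invariant with values in $\frac1{q-1}\N$, and the following hold.
\begin{itemize}
\item[(1)] $-\sq(K)/2\le(q-1)\tq(K)\le(q-1)g_4(K)$.
\item[(2)] $\tq(K_1\#K_2)\le\tq(K_1)+\tq(K_2)$.
\item[(3)] If changing one positive crossing of $K_+$ produces $K_-$, then $0\le\tq(K_+)-\tq(K_-)\le1$.
\item[(4)] If $\Sigma_q(K)$ is an $L$-space, then $(q-1)\tq(K)=\max\{0,-\sq(K)/2\}$.
\item[(5)] If $\delta^{(q)}(K)<-\sq(K)/2$, then $(q-1)\tq(K)\ge t-\sq(K)/2$.
\item[(6)] $(q-1)\tq(K)\ge\ell^{(q)}(-K)-3\sq(K)/4$.
\end{itemize}
\end{theorem}

\begin{proof}
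The first assertion, (1) and (2) follow from \eqref{equ:n} and the three cases of Proposition \ref{prop:P} noted above.

For (3) we apply Corollary \ref{cor:cob} twice. Two band moves change a crossing, so there is a genus one cobordism in $[0,1]\times S^3$ from $K_-$ to $K_+$. Hence $\tq(K_+)\le1+\tq(K_-)$. Next take an unknot encircling the two strands of the crossing, with linking number zero with $K_+$. Attach a $(-1)$-framed $2$-handle to $[0,1]\times S^3$ along it. The outgoing end is again $S^3$. In it the two oppositely oriented strands have gained a right-handed full twist, which turns $K_+$ into $K_-$. The intersection form is $(-1)$, and the annulus $[0,1]\times K_+$ is null-homologous because the linking number is zero. This is a definite cobordism of genus zero from $K_+$ to $K_-$, so $\tq(K_-)\le\tq(K_+)$.

For (4), Lemma \ref{lem:ordinary} (3) gives $P(K)=(-\sq(K)/2,k)+t\N\times\N$ for some $k$. Lemma \ref{lem:half} forces $k=0$, so $n(K)=-\sq(K)/2$.

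For (5) and (6), note that
\[
\big(n(K)+\sq(K)/2,\ \sq(K)/8\big)\in M(Y_K).
\]
The hypothesis of (5) says that $\sq(K)/8<\delta(Y_K)$. By Lemma \ref{lem:ordinary} (2) the first coordinate of this point is then non-zero, so it is at least $t$. Lemma \ref{lem:ordinary} (1) applied to the same point gives (6).
\end{proof}

The double branched cover of a quasi-alternating knot is an $L$-space \cite{os}, so Theorem \ref{thm:main} is the case $q=2$.

\section{Genus bounds in definite $4$-manifolds}\label{sec:definite}

Let $X$ be a negative definite $4$-manifold with $\partial X=S^3$ and $H_1(X;\Z)=0$, and let $\Sigma\subset X$ be a properly embedded surface of genus $g$ with boundary $K$. If $[\Sigma]=0$, then Corollary \ref{cor:cob} with $r=0$ says that $g\ge\tq(K)$. This proves Theorem \ref{thm:hslice}, for every prime.

The same argument recovers the bounds of \cite[\S6]{bar} when $[\Sigma]$ is dual to a class $a=qx$ with $x\in H^2(X;\Z)$. These involve the invariant $\tq(K,m)$, defined by \eqref{equ:def} with $j^{(q)}(-K)$ replaced by the least $j$ such that $\delta_j^{(q)}(-K)\le m+\sq(K)/2$. Thus
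\begin{equation}\label{equ:m}
(n,m/4)\in P(K)\quad\Longrightarrow\quad(q-1)\tq(K,m)\le\max\{0,n\}.
\end{equation}
Put $m_0=-(q^2-1)a^2/(6q)\ge0$. Let $m=m_0$ if $q$ is odd. If $q=2$, let $m=m_0+\min_c\{-(x+c)^2-b_2(X)\}$, where $c$ runs over the characteristic vectors of $H^2(X;\Z)$.

\begin{theorem}[\cite{bar}]
With this notation, $g\ge\tq(K,m)+\dfrac{q+1}{6q}\,a^2$.
\end{theorem}

\begin{proof}
Repeat the proof of Proposition \ref{prop:cover} with $\hat X\times\C$ replaced by the line bundle $L$ with $c_1(L)=x$. Now $f$ is a section of $L^q$, the cover is $\hat W=\{z\in L:z^q=f\}$, and \eqref{equ:tangent} becomes
\[
0\to T\hat W\to\pi^*(T\hat X\oplus L)\to\pi^*L^q\to0.
\]
Part (1), the value of $b_2(W)$, and the invariance and boundary restriction of $\s$ are unaffected. We have $p_1(\hat W)=\pi^*(p_1(\hat X)+(1-q^2)x^2)$, so
\[
\sigma(W)=\sq(K)-qb_2(X)+2m_0,\qquad b_+(W)=(q-1)g+\sq(K)/2+m_0 .
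\]
Also $c_1(\s)=\pi^*(c_1(\s_X)-(q-1)x)$. For odd $q$ the class in brackets can be any characteristic vector, and we choose one of square $-b_2(X)$. For $q=2$ it can be $x+c$ for any characteristic $c$, and we choose $c$ attaining the minimum above. In both cases $-\delta(W,\s)=\sq(K)/8+m/4$. Lemma \ref{lem:add} with $r=0$ gives $((q-1)g+m_0,\,m/4)\in P(K)$, and \eqref{equ:m} completes the proof.
\end{proof}

\end{document}
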